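\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{fact}{Proposition}[section]
\newtheorem{thm}[fact]{Theorem}
\newtheorem{cor}[fact]{Corollary}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large\sc The Moduli of the Triplectic Geometry\\[4pt] over a Lie Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
A triplectic pair of antibrackets whose marked functions are not required to commute induces a Lie supergroup $G$ on an intersection of symplectic leaves. We find all the pairs that induce a given $G$. They are classified, to all orders in the marked functions, by the first cohomology of the Lie superalgebra with coefficients in its symmetric powers, together with the first de Rham cohomology of $G$. Every value of these invariants occurs. When the marked functions are odd, the classification is exact and global. A semisimple group with finite fundamental group carries only the canonical pair.
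\end{quote}

\section{Introduction}

The triplectic formalism \cite{BMS} is a coordinate-free version of the $Sp(2)$-symmetric quantization of gauge theories \cite{BLT}. Its basic object is a $3N$-dimensional supermanifold with two compatible antibrackets of rank $2N$. One such antibracket has no local invariants, but a pair does, and one would like to know all of them.

Most of what is known concerns \emph{mutually commutative} pairs, for which the marked (Casimir) functions of each bracket commute under the other. Grigoriev and Semikhatov \cite{GS,GS2} found an obstruction to common Darboux coordinates. Batalin and Bering \cite{BB} proved that such coordinates exist if and only if an associated Obata connection is flat. For ordinary Poisson brackets, the commutative pairs are Kronecker pencils, which have been studied through their webs \cite{GZ,Z1,Tu}.

Grigoriev \cite{G} dropped mutual commutativity. He showed that a certain $N$-dimensional intersection $\cL$ of symplectic leaves then has the structure of a Lie supergroup $G$, and he constructed a canonical pair over every $G$. This does not say whether $G$ determines the brackets, or what other pairs there are. The theory of webs does not decide the matter, because for non-Abelian $G$ the generic combination of the two brackets has non-constant rank near $\cL$.

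We answer both questions, for every $G$ and for brackets of either parity $\eps$. Let $\g$ be the Lie superalgebra of $G$ and $S^k=S^k(\Pi^\eps\g)$. We show that the pairs inducing $G$ correspond bijectively to the orbits of $\Aut G$ on
\begin{equation}\label{moduli}
\fM=\prod_{k\ge2}\Bigl(\cH_k^{\oplus(k-2)}\oplus\cT_k^{\oplus k}\Bigr),\qquad
\cH_k=H^1(\g,S^k)_\eps,\quad \cT_k=H^1(\cL)\otimes (S^k)^{\g}_\eps .
\end{equation}
Here the subscript $\eps$ selects the part of parity $\eps$, and $H^\bullet(\cL)$ is the de Rham cohomology. The pairs are considered as formal power series in the marked functions. If these functions are all odd, as in the basic example of \cite{G}, the series terminate and we obtain a classification of smooth supermanifolds. The result includes a non-Abelian bi-Darboux theorem, and for Abelian $G$ it gives all the formal invariants of a commutative pair.

Two ideas in the proof are borrowed. Deformations of a pencil are governed by bihamiltonian cohomology \cite{DZ}, which is conveniently computed with a spectral parameter \cite{CPS}. Solving nonlinear equations by factorizing loops of diffeomorphisms goes back to twistor theory; see \cite{Ta} for hyper-K\"ahler metrics and \cite{Z2} for Veronese webs. We apply the factorization to loops that preserve a Poisson pencil.

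Section~\ref{sec:2} fixes the setting and solves the linearized problem. Section~\ref{sec:3} builds a pair of brackets from each point of $\fM$, proves the classification, and works out its consequences.

\section{From triplectic geometry to Lie algebra cohomology}\label{sec:2}

We first recall the setting of \cite{G}. Let $\cM$ be a $3N$-dimensional supermanifold with two brackets $(~,~)^1$ and $(~,~)^2$ of parity $\eps$; antibrackets have $\eps=1$. Every linear combination of them satisfies the Jacobi identity. Each has rank $2N$, they have no common zero modes, and their symplectic foliations are fibrations.

Let $\xi_{1i}$ be basis marked functions of the second bracket, and $\xi_{2\alpha}$ those of the first. The functions $\xi_a$ are coordinates on a leaf space $\cN_a$, to which $(~,~)^a$ descends. We assume that this induced bracket has a zero and put $\xi_a=0$ there. Let $\cL$ be a connected component of $\{\xi_1=\xi_2=0\}$. The theorem of \cite{G} states that $L_i=(\xi_{1i},\cdot\,)^1$ and $R_\alpha=(\xi_{2\alpha},\cdot\,)^2$ restrict to two frames on $\cL$, with
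\begin{equation}\label{frames}
[L_i,L_j]=C^l_{ij}L_l,\qquad [R_\alpha,R_\beta]=C^\gamma_{\alpha\beta}R_\gamma,\qquad [L_i,R_\alpha]=0
\end{equation}
and constant $C$'s. If the frames are complete, they are the left- and right-invariant fields of a Lie supergroup $\cL=G$. We use only \eqref{frames} unless we write $\cL=G$, so that germs at a point are covered as well. We let $\g$ be the span of the $R_\alpha$.

A tubular neighborhood identifies the functions on the formal neighborhood of $\cL$ with $\cO=C^\infty(\cL)[[\xi_1,\xi_2]]$. The \emph{canonical pair} of \cite{G} is given on $\cO$ by
\begin{equation}\label{canon}
\begin{aligned}
\{\xi_{1i},f\}^1&=L_if,&\quad \{\xi_{1i},\xi_{1j}\}^1&=C^l_{ij}\xi_{1l},\\
\{\xi_{2\alpha},f\}^2&=R_\alpha f,& \{\xi_{2\alpha},\xi_{2\beta}\}^2&=C^\gamma_{\alpha\beta}\xi_{2\gamma},
\end{aligned}
\end{equation}
for $f\in C^\infty(\cL)$, the other brackets of generators being zero. It lives on $\Pi^\eps T^*\cL\oplus\Pi^\eps T^*\cL$. We write $Q^1,Q^2$ for its bivectors.

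Let $\fX$ be the space of multivector fields polynomial in $\xi$. The Schouten bracket (for $\eps=1$, the Poisson bracket on the cotangent bundle) makes $\fX$ a Lie superalgebra, in which vector fields have their usual parity and brackets are odd bivectors. The operators $d_a=[Q^a,\cdot\,]$ square to zero and anticommute.

The degrees of homogeneity in $\xi_1$ and $\xi_2$ define the \emph{bidegree} $(r,s)$; thus $\partial/\partial\xi_{1i}$ has bidegree $(-1,0)$. We call $r$ and $s$ the first and second degrees, and $r+s$ the \emph{weight}. The operators $d_1$ and $d_2$ have bidegrees $(-1,0)$ and $(0,-1)$. Both degrees of a $q$-vector are at least $-q$.

By a \emph{triplectic structure along} $\cL$ we mean a pair of compatible brackets $P^1,P^2$ on $\cO$ such that
\begin{itemize}
\item[(i)] $P^a-Q^a$ contains only terms of weight $\ge0$;
\item[(ii)] $P^1$ has marked functions $\xi_{2\alpha}+O(\xi^2)$, and $P^2$ has marked functions $\xi_{1i}+O(\xi^2)$.
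\end{itemize}
Every $\cM$ as above gives such a structure, since \eqref{canon} is the part of weight $-1$ of its brackets. Conversely, (i) and (ii) imply that both ranks are $2N$, that there are no common zero modes, and that the leaves are the level sets of the marked functions.

Two structures are \emph{isomorphic} if they are related by an automorphism of $\cO$ preserving the ideal $(\xi)$. Let $V_n$ be the space of even vector fields of weight $n$. The automorphisms that act trivially on the associated graded algebra form the group $\Gamma=\exp\prod_{n\ge1}V_n$, and structures related by $\Gamma$ are called \emph{equivalent}.

\subsection{A one-dimensional example}

The following parameter count is not used in the proofs, but it explains the multiplicities in \eqref{moduli}. Let $\eps=0$ and let $\cL$ be a line or a circle with coordinate $x$. For any series $A(\xi_1,\xi_2)$ and $B(\xi_1,\xi_2)$ with constant term $1$, the relations
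\[
(\xi_1,x)^1=A,\qquad(\xi_2,x)^2=B
\]
define a triplectic structure. There are $2(n+1)$ coefficients of order $n$. Reparametrizations of $\xi_1$ and of $\xi_2$ remove two of them. On the line, the rescaling $x\mapsto h(\xi)x$ removes $n+1$ more, but on the circle it is not available. With $k=n+1$, there remain $k-2$ parameters on the line and $(k-2)+k$ on the circle.

\subsection{The cohomology of the canonical pencil}

We introduce a formal parameter $\lambda$ of bidegree $(-1,1)$ and put
\[
Q_\lambda=Q^1+\lambda Q^2,\qquad D=d_1+\lambda d_2 .
\]
Both are homogeneous. On $\cO_1=C^\infty(\cL)[\xi_1]$ the second bracket vanishes, and the first is the canonical bracket of $\Pi^\eps T^*\cL$. Writing $R_\alpha=e^i_\alpha L_i$, we set
\[
\rho_\alpha=e^i_\alpha\xi_{1i},\qquad w_\alpha=\xi_{2\alpha}-\lambda\rho_\alpha .
\]
Let $x$ be coordinates on $\cL$. The passage from $(x,\xi_1,\xi_2)$ to $(x,\xi_1,w)$ preserves the bidegree, is polynomial in $\lambda$ together with its inverse, and is the identity at $\lambda=0$. It gives an explicit Weinstein splitting \cite{W} of the whole pencil.

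\begin{fact}\label{split}
For $F,F'\in\cO_1$,
\[
\{F,F'\}_\lambda=\{F,F'\}^1,\qquad \{w_\alpha,F\}_\lambda=0,\qquad \{w_\alpha,w_\beta\}_\lambda=\lambda C^\gamma_{\alpha\beta}w_\gamma .
\]
Thus $Q_\lambda$ is the product of $\Pi^\eps T^*\cL$ and $(\Pi^\eps\g^*,\lambda\pi)$, where $\pi$ is the linear bracket.
\end{fact}

Indeed, the first relation is clear. The derivations $\{\xi_{2\alpha},\cdot\,\}^2$ and $\{\rho_\alpha,\cdot\,\}^1$ both act on $C^\infty(\cL)$ as $R_\alpha$. Both annihilate $\xi_{1i}$, the latter because $[R_\alpha,L_i]=0$. They therefore agree on $\cO_1$, which gives the second relation. Finally, since $\rho_\alpha\in\cO_1$,
\[
\{w_\alpha,w_\beta\}_\lambda=\{\xi_{2\alpha},w_\beta\}_\lambda
=\lambda\{\xi_{2\alpha},\xi_{2\beta}\}^2-\lambda^2\{\rho_\alpha,\rho_\beta\}^1=\lambda C^\gamma_{\alpha\beta}w_\gamma .
\]

Let $\fX_1$ and $\fX_2$ be the polynomial multivector fields on $\Pi^\eps T^*\cL$ and on $\Pi^\eps\g^*$. As $Q^1$ is nondegenerate on $\Pi^\eps T^*\cL$, the substitution $dF\mapsto d_1F$ identifies the de Rham complex of this space with $(\fX_1,d_1)$. A $q$-form of degree $m$ in $\xi_1$ and $d\xi_1$ goes to a $q$-vector of first degree $m-q$. Cartan's formula for the Euler field shows that the forms with $m>0$ are acyclic. Hence
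\begin{equation}\label{row}
H(\fX,d_1)=H(\cL)\otimes\fX_2,\qquad\text{with $H^q(\cL)$ in first degree $-q$.}
\end{equation}
The same holds with the two brackets exchanged. We will repeatedly use two consequences:
\begin{itemize}
\item[(a)] A $d_1$-closed multivector of positive first degree is $d_1$-exact. A $d_2$-closed multivector of positive second degree is $d_2$-exact.
\item[(b)] A $d_2$-closed bivector of first degree $-2$ and positive second degree is zero.
\end{itemize}
Statement (b) follows from (a), because no nonzero vector field has first degree $-2$.

We now consider $D$ on $\fX[\lambda^{\pm1}]$. For $n\ge1$, let $\fa_n$ be its kernel in $V_n[\lambda^{\pm1}]$ and let $\fh_n\subset\fa_n$ be the subspace of Hamiltonian fields $Df$. Let $\fa_n^+$ and $\fa_n^-$ consist of the elements of $\fa_n$ that are polynomial in $\lambda$ and in $\lambda^{-1}$, respectively.

By Proposition~\ref{split}, in the coordinates $(x,\xi_1,w)$ we have $D=d_1+\lambda d_\pi$ on $\fX_1\otimes\fX_2[\lambda^{\pm1}]$, where $d_\pi=[\pi,\cdot\,]$. The complex $(\fX_2,d_\pi)$ is the Chevalley--Eilenberg complex of $\g$ with coefficients in $\bigoplus_kS^k$. In particular, $\cH_k$ is the space of even fields $v=v_\alpha(w)\,\partial/\partial w_\alpha$ with $v_\alpha\in S^k$ that preserve $\pi$, modulo the Hamiltonian ones. The K\"unneth formula gives
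\begin{equation}\label{H1}
\fa_n/\fh_n=(\cH_k\oplus\cT_k)[\lambda^{\pm1}],\qquad k=n+1 .
\end{equation}
The classes in $\cH_k$ and $\cT_k$ are represented by sums of the fields
\begin{equation}\label{reps}
v_\alpha(w)\frac{\partial}{\partial\xi_{2\alpha}}\qquad\text{and}\qquad c(w)\,X_\sigma ,
\end{equation}
of bidegrees $(0,k-1)$ and $(-1,k)$. Here $c\in(S^k)^\g_\eps$, $\sigma$ is a closed even $1$-form on $\cL$, and $X_\sigma=\{f,\cdot\,\}_\lambda$ wherever $\sigma=df$.

Define
\begin{equation}\label{K}
\cK_n=\bigoplus_{j=1}^{k-2}\lambda^{-j}\cH_k\ \oplus\ \bigoplus_{j=1}^{k}\lambda^{-j}\cT_k\ \subset\ \fa_n/\fh_n ,
\end{equation}
so that $\fM=\prod_{n\ge1}\cK_n$. Using the representatives \eqref{reps}, we choose a subspace $\fk_n\subset\fa_n$ that projects isomorphically onto $\cK_n$. A bar will denote the image in $\fa_n/\fh_n$.

\begin{fact}\label{decomp}
We have $\fa_n/\fh_n=\bar\fa_n^+\oplus\cK_n\oplus\bar\fa_n^-$ and $\fa_n=\fa_n^++\fk_n+\fa_n^-$.
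\end{fact}

To see this, note that the isomorphism \eqref{H1} is induced by $\kappa\otimes1$, where $\kappa:\fX_1\to H(\cL)$ is a homogeneous chain map that is the identity on cohomology. This map creates no negative powers of $\lambda$, and the fields \eqref{reps} are polynomial in $\lambda$. Therefore $\bar\fa_n^+=(\cH_k\oplus\cT_k)[\lambda]$.

The component of \eqref{H1} of bidegree $(r,s)$, where $r+s=n$, is $\lambda^{-r}\cH_k\oplus\lambda^{-r-1}\cT_k$. In this component, $\bar\fa_n^+$ is everything if $r<0$, a complement to the $\cT$-part if $r=0$, and zero if $r>0$.

Now exchange the two brackets and replace $\lambda$ by $\lambda^{-1}$. This only multiplies $Q_\lambda$ by a power of $\lambda$, and it interchanges $r$ with $s$ and $\fa_n^+$ with $\fa_n^-$. The $\cT$-part is unchanged, since it is spanned by the classes of the fields $CX_\sigma$ with $C$ a marked function of $Q_\lambda$. So $\bar\fa_n^-$ is everything if $s<0$, a complement to the $\cT$-part if $s=0$, and zero if $s>0$.

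Since $n\ge1$, the cases $r\le0$ and $s\le0$ exclude each other. What remains is the whole component for $r,s\ge1$, and the $\cT$-part for $r=0$ and for $s=0$. This is exactly $\cK_n$. For the second claim it suffices to show that $\fh_n\subset\fa_n^++\fa_n^-$, which follows by splitting a Hamiltonian $f$ into its nonnegative and negative powers of $\lambda$.

\subsection{The linearized problem}

For $Y\in\fa_n$ we write $Y=\sum_j\lambda^jY_j$ in the original coordinates. The equation $DY=0$ reads $d_1Y_{j+1}+d_2Y_j=0$.

\begin{fact}\label{extend}
Let $U\in V_n$, $n\ge1$, satisfy $d_1d_2U=0$. Then there is $Y\in\fk_n$ such that $U-Y_0\in\ker d_1+\ker d_2$.
\end{fact}

We have $d_1Y_0=0$ for $Y\in\fa_n^+$ and $d_2Y_0=0$ for $Y\in\fa_n^-$. By Proposition~\ref{decomp}, it is therefore enough to find $Y$ in $\fa_n$. We may assume that $U$ has a definite bidegree $(r,s)$, and by symmetry there are three cases.

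\emph{The case $r,s\ge1$.} Put $Y_0=U$ and solve
\[
d_1Y_{j+1}=-d_2Y_j\quad(j\ge0),\qquad d_2Y_{j-1}=-d_1Y_j\quad(j\le0)
\]
recursively, with $Y_j$ of bidegree $(r+j,s-j)$. At each step $d_1d_2Y_j=0$, either by hypothesis or by the preceding equation. The right-hand side is thus closed for the relevant differential, and it is exact by (a). Only finitely many $Y_j$ are nonzero, because both degrees of a vector field are at least $-1$.

\emph{The case $r=-1$.} The bivector $d_1U$ is $d_2$-closed and has bidegree $(-2,n+1)$. It vanishes by (b), and we take $Y=0$.

\emph{The case $r=0$.} By (a), $d_1U=-d_2W$ with $W$ of bidegree $(-1,n+1)$. The bivector $d_1W$ is $d_2$-closed, so $d_1W=0$ by (b). Hence $E=W+\lambda U$ satisfies $DE=O(\lambda^2)$. By \eqref{row}, $W$ has a class in $H^1(\cL)\otimes S^{n+1}$.

In the coordinates $(x,\xi_1,w)$, the $\lambda$-linear term of the equation $DE=O(\lambda^2)$ says that $d_\pi W$ is $d_1$-exact. The class of $W$ therefore lies in $\cT_{n+1}$. Let $E'=E'_0+\lambda E'_1+\cdots$ be a sum of fields $c(w)X_\sigma$ representing it, so that $W=E'_0+d_1f$ for some function $f$.

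The field $E-E'-Df$ vanishes at $\lambda=0$ and is annihilated by $D$ modulo $\lambda^2$. Its $\lambda$-linear coefficient $U-E'_1-d_2f$ is thus $d_1$-closed, and $Y=\lambda^{-1}E'$ has the required property. This completes the proof.

\begin{fact}\label{linear}
Let $P$ and $P'$ be triplectic structures along $\cL$ such that $P'^a-P^a=\delta^a+(\text{terms of weight}\ge n)$, where $\delta^a$ has weight $n-1\ge0$. Then there are $X\in V_n$ and $Y\in\fk_n$ with
\[
\delta^1=d_1X+d_1Y_0,\qquad\delta^2=d_2X .
\]
\end{fact}

Comparing the lowest terms in the Jacobi identities of the two pencils, we obtain
\begin{equation}\label{cocycle}
d_1\delta^1=0,\qquad d_2\delta^2=0,\qquad d_1\delta^2+d_2\delta^1=0 .
\end{equation}
We first show that $\delta^1$ is $d_1$-exact. Let $\eta_\alpha$ and $\eta'_\alpha$ be the marked functions of $P^1$ and $P'^1$ provided by (ii). Then
\begin{equation}\label{marked}
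[P'^1-P^1,\eta'_\alpha]+[P^1,\eta'_\alpha-\eta_\alpha]=0 .
\end{equation}
The first term has weight at least $n$. If the lowest term $u$ of $\eta'_\alpha-\eta_\alpha$ has weight $m\le n$, it follows that $d_1u=0$, so $u$ is a polynomial in $\xi_2$. Replacing $\eta'_\alpha$ by the marked function $\eta'_\alpha-u(\eta')$ then raises $m$. We may thus assume $m\ge n+1$, and the part of \eqref{marked} of weight $n$ says that $[\delta^1,\xi_{2\alpha}]$ is $d_1$-exact.

On the cohomology \eqref{row}, the bracket with $\xi_{2\alpha}$ is the contraction of the factor $\fX_2$ with $d\xi_{2\alpha}$. The class of $\delta^1$ is annihilated by all these contractions, so it lies in $H^2(\cL)\otimes S^{n+1}$. Hence all bihomogeneous components of $\delta^1$ are $d_1$-exact, except possibly the component $\beta^1$ of bidegree $(-2,n+1)$.

Let $\beta^2$ be the component of $\delta^2$ of bidegree $(-1,n)$. By (a), $\beta^2=d_2W$. By \eqref{cocycle},
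\[
d_2(\beta^1-d_1W)=d_2\beta^1+d_1\beta^2=0,
\]
and (b) gives $\beta^1=d_1W$. We conclude that $\delta^1=d_1X_1$ with $X_1\in V_n$. By symmetry, $\delta^2=d_2X_2$ with $X_2\in V_n$.

The last equation in \eqref{cocycle} now becomes $d_1d_2(X_1-X_2)=0$. Proposition~\ref{extend} gives $X_1-X_2=Y_0+U_1+U_2$ with $Y\in\fk_n$ and $d_aU_a=0$. It remains to put $X=X_2+U_2$.

\section{The dressing construction}\label{sec:3}

We now pass from cohomology classes to brackets. Consider the loop group $\exp\prod_{n\ge1}V_n[\lambda^{\pm1}]$, in which $e^X$ acts on multivectors as $e^{[X,\cdot\,]}$. Each of its elements has a unique Birkhoff factorization
\begin{equation}\label{birk}
\varphi=\varphi_-^{-1}\varphi_+ ,
\end{equation}
where $\log\varphi_+$ contains only nonnegative powers of $\lambda$ and $\log\varphi_-$ only negative ones. Indeed, once the factors are known in weights below $n$, the Campbell--Hausdorff formula determines the difference $\log\varphi_+-\log\varphi_-$ in weight $n$, and we split it by powers of $\lambda$.

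Put $\fa=\prod_{n\ge1}\fa_n$ and $\fa^\pm=\prod_{n\ge1}\fa_n^\pm$. The stabilizer of $Q_\lambda$ in the loop group is $\exp\fa$, because $\log\varphi$ is a power series in $\varphi-1$.

\begin{fact}\label{dress}
For $Z\in\fa$ and $\varphi=e^Z$, the brackets
\begin{equation}\label{PZ}
P_Z^1=\varphi_+(0)\,Q^1,\qquad P_Z^2=Q^2
\end{equation}
form a triplectic structure along $\cL$. If $P_Z$ and $P_{Z'}$ are equivalent, then $e^{Z'}=e^{Y^-}e^Ze^{-Y^+}$ for some $Y^\pm\in\fa^\pm$.
\end{fact}

Since $\varphi Q_\lambda=Q_\lambda$, we have $\varphi_+Q_\lambda=\varphi_-Q_\lambda$. The left-hand side contains no negative powers of $\lambda$, while the right-hand side is $\lambda Q^2$ plus nonpositive powers. Therefore
\begin{equation}\label{pencil}
\varphi_\pm Q_\lambda=P^1_Z+\lambda P^2_Z .
\end{equation}
This pencil is an image of $Q_\lambda$, so it satisfies the Jacobi identity. Condition (i) is clear, and (ii) holds with the marked functions $\varphi_+(0)\xi_{2\alpha}$ and $\xi_{1i}$.

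Suppose now that $\theta P_Z=P_{Z'}$ with $\theta\in\Gamma$, and put $\psi=e^{Z'}$. By \eqref{pencil}, the loops $a_\pm=\psi_\pm^{-1}\theta\varphi_\pm$ preserve $Q_\lambda$, so they belong to $\exp\fa^\pm$. Moreover, $a_-\varphi\,a_+^{-1}=\psi_-^{-1}\psi_+=\psi$, as claimed.

We can now state the main result.

\begin{thm}\label{main}
Let $\cL$ be a connected supermanifold with frames satisfying \eqref{frames}, and let $\eps=0$ or $1$.
\begin{enumerate}
\item Every triplectic structure along $\cL$ is equivalent to $P_Z$ for exactly one $Z\in\prod_{n\ge1}\fk_n$. The class $\bar Z$ does not depend on the choice of the $\fk_n$. It defines a bijection between the equivalence classes and the space $\fM$ of \eqref{moduli}, under which the canonical pair goes to $0$.
\item If $\cL=G$ is a Lie supergroup, the isomorphism classes correspond bijectively to the orbits of the natural linear action of $\Aut G$ on $\fM$.
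\end{enumerate}
\end{thm}

\emph{Existence of $Z$.} Let $P$ be a triplectic structure along $\cL$. Suppose that we have $\theta\in\Gamma$ and $Z\in\prod\fk_m$ such that $\theta P-P_Z$ has only terms of weight $\ge n-1$. For $n=1$ this holds with $\theta=1$ and $Z=0$. Let $\delta$ be the part of weight $n-1$, and take $X$ and $Y$ from Proposition~\ref{linear}.

Replacing $\theta$ by $e^X\theta$ changes $\theta P^a$ by $-d_aX$, up to terms of weight $\ge n$. Replacing $Z$ by $Z-Y$ changes $\log\varphi_+(0)$ by $-Y_0$, up to terms of weight $>n$. It therefore changes $P^1_Z$ by $d_1Y_0$, up to terms of weight $\ge n$, and it leaves $P_Z^2$ fixed. Together the two replacements cancel $\delta$. The $n$-th step does not affect $\theta$ and $Z$ in weights below $n$, so the process converges and gives $\theta P=P_Z$.

\emph{Uniqueness of $\bar Z$.} Let $Z,Z'\in\fa$ be any elements whose classes lie in $\fM$, and suppose that $P_Z$ and $P_{Z'}$ are equivalent. Take $Y^\pm$ from Proposition~\ref{dress}. The Hamiltonian fields form an ideal in $\fa$, so the identity $e^{Z'}=e^{Y^-}e^Ze^{-Y^+}$ descends to $\prod\fa_n/\fh_n$.

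Assume inductively that $\bar Y^\pm$ vanish in weights below $n$. The commutators in the Campbell--Hausdorff formula then do not contribute in weight $n$, and in that weight
\[
\bar Z'-\bar Z=\bar Y^--\bar Y^+ .
\]
The left-hand side lies in $\cK_n$. By the direct sum in Proposition~\ref{decomp}, $\bar Y^\pm=0$ and $\bar Z'=\bar Z$ in weight $n$. Hence $\bar Z'=\bar Z$. Since $Z$ and $Z'$ were not required to lie in $\prod\fk_n$, this also shows that the invariant is independent of that choice. Part 1 is proved.

\emph{Isomorphisms.} Any isomorphism is the product of an element of $\Gamma$ and a weight-preserving automorphism $\gamma$ of $\cO$. By (i), $\gamma$ preserves $Q^1$ and $Q^2$. The marked functions of weight one of $Q^2$ and $Q^1$ are the constant linear combinations of the $\xi_{1i}$ and of the $\xi_{2\alpha}$, respectively. Hence $\gamma$ is the cotangent lift of a diffeomorphism of $G$ that preserves the spaces of left- and right-invariant fields. These diffeomorphisms are exactly the products of right translations and automorphisms of $G$.

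Such a lift commutes with the factorization \eqref{birk}, so $\gamma P_Z=P_{\gamma Z}$. It acts on the fields \eqref{reps} through its action on $\g$ and on the forms $\sigma$. A right translation fixes the $R_\alpha$, and it acts trivially on $H^1(G)$ because $G$ is connected. Only the action of $\Aut G$ is left, which proves part 2.

\medskip
The theorem first of all restricts the brackets of the marked functions, with no cohomological hypothesis on $\g$.

\begin{cor}\label{lin}
The brackets induced on $\cN_1$ and $\cN_2$ are formally linearizable at their zeros lying under $\cL$. In particular, if $\g$ is Abelian, the pair is mutually commutative to all orders along $\cL$.
\end{cor}

Indeed, write $\varphi_+w_\alpha=\eta_\alpha+O(\lambda)$, so that the $\eta_\alpha$ are marked functions of $P^1_Z$. By \eqref{pencil} and Proposition~\ref{split},
\[
(\varphi_+w_\alpha,\varphi_+w_\beta)_\lambda=\lambda C^\gamma_{\alpha\beta}\,\varphi_+w_\gamma .
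\]
The coefficient of $\lambda$ gives $(\eta_\alpha,\eta_\beta)^2=C^\gamma_{\alpha\beta}\eta_\gamma$. The statement for $\cN_1$ follows by symmetry.

Next, the theorem says exactly when the canonical bundle of \cite{G} is the only possibility. We use the following standard fact \cite{HS}: if $\g$ is a reductive Lie algebra and $V$ is a finite-dimensional completely reducible module, then
\begin{equation}\label{HS}
H^1(\g,V)=(\g/[\g,\g])^*\otimes V^\g .
\end{equation}

\begin{cor}[Non-Abelian bi-Darboux theorem]\label{rigid}
All triplectic structures along $\cL$ are equivalent to the canonical one if and only if $\cH_k=0$ for $k\ge3$ and $\cT_k=0$ for $k\ge2$. This is the case if $\g$ is a semisimple Lie algebra and $H^1(\cL)=0$, for instance if $\cL$ is a ball or a semisimple Lie group with finite fundamental group.
\end{cor}

Finally, consider antibrackets whose basis marked functions are all odd, with $\cM$ and $\cN_a$ connected. Then $\cL$ is an ordinary manifold, $S^k=\Lambda^k\g$, and $\cO$ is the full algebra of smooth functions on $\cM$. Nothing is formal in this case. The cochains of parity $1$ are those with $k$ odd, and we obtain the following.

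\begin{cor}\label{odd}
Let $G$ be a connected $N$-dimensional Lie group. The triplectic supermanifolds with odd marked functions and $\cL=G$ are classified, up to global bracket-preserving diffeomorphisms, by the orbits of $\Aut G$ on the finite-dimensional space
\[
\fM=\bigoplus_{\substack{3\le k\le N\\ k\ \mathrm{odd}}}\Bigl(H^1(\g,\Lambda^k\g)^{\oplus(k-2)}\oplus\bigl(H^1(G)\otimes(\Lambda^k\g)^\g\bigr)^{\oplus k}\Bigr).
\]
\end{cor}

We evaluate this space in three cases.

\emph{Compact groups.} Here $H^1(G)\cong(\g/[\g,\g])^*$ and $H^k(G)\cong(\Lambda^k\g)^\g$. By \eqref{HS}, in terms of the Betti numbers,
\[
\dim\fM=b_1(G)\sum_{k\ge3,\ k\ \mathrm{odd}}(2k-2)\,b_k(G).
\]
If $N\ge3$, then $b_3(G)\ne0$, since $G$ either has a simple factor or is a torus. So a compact connected group of dimension at least three carries only the canonical antibrackets if and only if it is semisimple. For $U(2)$ we find $\dim\fM=4$.

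\emph{The group $SL(2,\R)$.} All $\cH_k$ vanish, while $\cT_3=\R$, so $\fM=\R^3$. The automorphisms act trivially on $\Lambda^3\g$ and by $\pm1$ on $H^1(G)$. The isomorphism classes thus form the family $\R^3/\{\pm1\}$. All its members are locally canonical by Corollary~\ref{rigid}, so local invariants cannot distinguish them.

\emph{The group $\R^N$.} These are the mutually commutative antibrackets of \cite{GS,BB}. Now $H^1(\g,\Lambda^k\g)=\g^*\otimes\Lambda^k\g$, and
\[
\dim\fM=N\sum_{k\ge3,\ k\ \mathrm{odd}}(k-2)\binom Nk .
\]
For $N=3$, the space $\fM=\g^*\otimes\Lambda^3\g$ has two $GL(3)$-orbits. Up to isomorphism there is exactly one non-canonical pair, obtained from $Z=\lambda^{-1}w_1w_2w_3\,\partial/\partial\xi_{21}$.

\section{Conclusions}

The Lie group found in \cite{G} is the leading term of a triplectic structure, and the classes in \eqref{moduli} are all the remaining invariants. They are subject to no obstructions: each choice is realized by \eqref{PZ}, through a finite computation in every weight. The canonical triplectic bundle is the only one over a simply connected semisimple group, whereas Abelian groups of dimension at least three always admit others.

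Two questions remain. When some marked functions are even, our classification is formal in them, and we have not proved that the normalizing transformation converges for analytic brackets. We have also not included the odd vector fields $V^a$ and the density that enter the triplectic master equation. The normal form \eqref{PZ} should be a convenient starting point for classifying these as well.

\end{document}
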